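# Torsion zero-cycles on surfaces over local fields of positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Chow group of zero-cycles of a smooth projective surface over a local field of characteristic $p$ can have uncountably many elements of order $p$. After a finite purely inseparable extension this happens for every surface without global one-forms whose geometric Brauer group contains $\mathbb Q_p/\mathbb Z_p$.

*2020 Mathematics Subject Classification.* 14C25 (primary), 14G20, 19E15 (secondary).

## 1. Introduction

**Motivation 1.1.** Let $X$ be a smooth projective surface over a local field $K$. When $n$ is invertible in $K$, the $n$-torsion $CH_0(X)[n]$ is finite, because Bloch's method exhibits it as a subquotient of the finite group $H^3_{\text{ét}}(X,\mu_n^{\otimes2})$ (see [7], and [6], §2). Over a $p$-adic field this covers every $n$, so the torsion subgroup is countable. It need not be finite, as Asakura and Saito [3] and Asakura [2] have shown.

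One case of the finiteness problem for $CH_0(X)[n]$ remains, namely the $p$-torsion when $K$ has characteristic $p$. The recent finiteness theorems of [14] and [15] do not cover it, and we know of no earlier result which decides it. We answer it in the negative. Suppose that
$$H^0(X,\Omega^1_{X/K})=0\qquad\text{and}\qquad \mathrm{Br}(X_{\overline K})\supseteq\mathbb Q_p/\mathbb Z_p.$$
We prove that, for all large $m$, the group $CH_0(X_{K^{1/p^m}})[p]$ has the cardinality of the continuum. This gives examples of every degree at least four in $\mathbb P^3$ over every local field of characteristic $p$. An explicit one is the Fermat quintic over $\mathbb F_{11}((t))$.

Our cycles survive over the separable closure. Hence Milne's $p$-part of Roitman's theorem [18] does not extend from algebraically closed to separably closed fields. We also show that $SK_1$ of every Tate curve over $K$ has uncountable torsion. In contrast, Asakura [1] proved that this torsion is finite over $p$-adic fields contained in a cyclotomic extension of $\mathbb Q_p$.

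Like [2] and [3], we show that there are more higher Chow cycles with finite coefficients than with integral ones. Those papers bound the integral cycles by Hodge theory, using the genericity of the surface. We use instead an analogue in characteristic $p$ of the rigidity of the Beilinson regulator ([4], [19]), which needs no genericity.

**Contents 1.2.** In the second chapter we prove that the primitive part of $H^3(X,\mathbb Z(2))$ is countable modulo a $p$-divisible group (Theorem 2.3). In the third chapter we construct cycles with finite coefficients out of a Brauer class and a constant close to $1$ (Theorem 3.1). The fourth chapter combines these two results into the main theorem (Theorem 4.2) and lists examples. In the fifth chapter we show that the condition on the Brauer group is also necessary for ordinary surfaces with torsion-free crystalline cohomology (Corollary 5.2). The last chapter treats Tate curves (Theorem 6.2), using Pál's rigid analytic regulator [20].

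**Notation 1.3.** From now on all fields have characteristic $p$, and a local field is a finite extension of $\mathbb F_p((t))$. The rank of an abelian group $M$ is $\dim M\otimes\mathbb Q$, and $\Delta(M)$ is its largest $p$-divisible subgroup. Finite sets count as countable, and $\mathfrak c=2^{\aleph_0}$.

We write $H^i(Y,\mathbb Z(r))$ for motivic cohomology, so $H^4(Y,\mathbb Z(2))=CH^2(Y)$. The sheaves $\Omega^r$, $Z^r$ and $B^r$ of all, closed and exact forms are taken over $\mathbb F_p$ unless a base is indicated, and $C$ is the Cartier operator. Finally $\nu_n(r)$ is the étale sheaf $W_n\Omega^r_{\log}$.

## 2. The rigidity theorem

**Notation 2.1.** Let $Y$ be a smooth connected variety over a field. We need the following known facts. Over imperfect fields they follow from the case of smooth $\mathbb F_p$-varieties by a limit argument.

(A) For every $n\geq 1$ there is an exact sequence
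$$0\to H^i(Y,\mathbb Z(2))/n\to H^i(Y,\mathbb Z/n(2))\xrightarrow{\ \partial\ }H^{i+1}(Y,\mathbb Z(2))[n]\to0.$$

(B) For a prime $\ell\neq p$ and $i\leq3$, the map $H^i(Y,\mathbb Z/\ell^n(2))\to H^i_{\text{ét}}(Y,\mu_{\ell^n}^{\otimes2})$ is injective. This is a consequence of the Merkurjev–Suslin theorem; see [11].

(C) We have $H^2(Y,\mathbb Z/p^n(2))=H^0(Y,\nu_n(2))$. The group $H^3(Y,\mathbb Z/p^n(2))$ is the subgroup of $H^1(Y,\nu_n(2))$ of classes vanishing at the generic point. See [10], together with the Gersten conjecture proved in [12].

(D) If $Y$ is projective over a finite field and $i\in\{0,1\}$, then the order of $H^i(Y,\nu_n(2))$ is bounded independently of $n$ ([7], §2).

(E) There are exact sequences of étale sheaves (see [16] and [7], §1):
$$0\to\nu_1(r)\to Z^r\xrightarrow{1-C}\Omega^r\to0,\qquad 0\to\nu_n(r)\to\nu_{n+1}(r)\to\nu_1(r)\to0.$$

**Definition 2.2.** A *marked variety* over a field $F$ is a smooth projective geometrically connected variety $X$ of dimension $d\in\{1,2\}$ with a point $x\in X(F)$. When $d=2$ we also require that $b_1(X)=0$, and we fix smooth curves $D_1,\dots,D_\rho\subset X$ whose classes form a basis of $NS(X_{\overline F})\otimes\mathbb Q$. Put
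$$G(X)=H^{d+1}(X,\mathbb Z(2)).$$

For $d=2$ and $\xi\in G(X)$, let $\langle\xi,D_i\rangle$ be the image of $\xi|_{D_i}$ under the push-forward $H^3(D_i,\mathbb Z(2))\to H^1(F,\mathbb Z(1))=F^*$. For $c\in F^*$ we have
$$\langle[D_j]\cdot c,D_i\rangle=c^{(D_i\cdot D_j)}.$$

We call $\xi$ *primitive* if $x^*\xi=0$ and, when $d=2$, also $\langle\xi,D_i\rangle=1$ for all $i$. For $d=2$ the first condition is automatic, as $H^3(F,\mathbb Z(2))=0$. Let $P(X)$ be the group of primitive elements.

**Theorem 2.3.** *Let $X$ be a marked variety over $F$, and let $\overline P$ be the image of $P(X)$ in $G(X)/\Delta(G(X))$.*

*(i) The group $\overline P$ has countable rank.*

*(ii) If $d=2$, $H^0(X,\Omega^1_{X/F})=0$ and $[F:F^p]=p$, then $\overline P$ is countable.*

The first of the two lemmas below lets us pass from a prime $\ell\neq p$ to $p$.

**Lemma 2.4.** *Let $Y$ be a smooth connected quasi-projective variety over a finite field, let $i\in\{2,3\}$, and let $\ell$ be a prime. If $\xi\in H^i(Y,\mathbb Z(2))$ is divisible by every power of $\ell$, then a non-zero multiple of $\xi$ lies in $\Delta(H^i(Y,\mathbb Z(2)))$.*

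**Proof.** By de Jong's theorem [8] there is a projective, generically finite surjection $\pi:Y'\to Y$ such that $Y'$ is the complement of a strict normal crossings divisor $Z$ in a smooth projective variety $\overline Y$. Put $M=H^i(\overline Y,\mathbb Z(2))$ and consider the localization sequence
$$M\to H^i(Y',\mathbb Z(2))\to CH^1(Z,3-i).$$

The last group is finitely generated. For $i=3$ it is a quotient of the sum of the Picard groups of the components of $Z$. For $i=2$ it embeds in the group of units on the regular locus of $Z$. The image of $\pi^*\xi$ in this group is divisible by every power of $\ell$, so it is torsion. Therefore a non-zero multiple of $\pi^*\xi$ comes from $M$.

By (A), (C) and (D) the order of $M/p^n$ is bounded. Hence $p^cM=p^{c+1}M$ for some $c$, that is, $p^cM$ is $p$-divisible. So a non-zero multiple of $\pi^*\xi$ lies in a $p$-divisible subgroup, and the same holds for $\pi_*\pi^*\xi=\deg(\pi)\xi$. $\square$

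**Lemma 2.5.** *Let $T$ be a smooth connected affine $\mathbb F_p$-variety. Let $f:\mathcal X\to T$ and $g:\mathcal S\to T$ be smooth projective morphisms with geometrically connected fibres and with sections $x$ and $s$. Assume that the fibres of $g$ are curves, and that those of $f$ are either curves $(d=1)$ or surfaces with $b_1=0$ $(d=2)$. If*
$$\Theta\in H^{d+1}(\mathcal X\times_T\mathcal S,\mathbb Z(2))$$
*vanishes on $x\times\mathcal S$ and on $\mathcal X\times s$, then a non-zero multiple of $\Theta$ lies in a $p$-divisible subgroup.*

**Proof.** Choose $\ell\neq p$ such that the $\ell$-adic cohomology of the geometric fibres of $f$ is torsion-free, and put $R=\mathbb Z/\ell^n$. The sections give decompositions
$$Rf_*R=R\oplus\mathcal A,\qquad Rg_*R=R\oplus\mathcal B.$$
The cohomology sheaves of $\mathcal A$ and $\mathcal B$ are locally free, and they lie in degrees $\geq d$ and $\geq1$, respectively. By the Künneth formula and our assumption, the étale class of $\Theta$ lies in the summand
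$$H^{d+1}(T,\mathcal A\otimes^L\mathcal B(2))=H^0(T,R^df_*R\otimes R^1g_*R(2)).$$

This group embeds in the Frobenius invariants of the stalk at a closed point of $T$. The corresponding $\ell$-adic representation is pure of weight $d+1-4\neq0$ by the Weil conjectures. So these invariants are killed by a power $\ell^c$ which is independent of $n$. By (A) and (B) the element $\ell^c\Theta$ is divisible by every power of $\ell$, and Lemma 2.4 applies. $\square$

**Proof of Theorem 2.3.** Let $N\subseteq G(X_{\overline F})\otimes\mathbb Q$ be the span of the images of the groups $\Delta(G(X_{F'}))$, where $F'$ runs through the finite extensions of $F$. If $\xi\in G(X)$ maps into $N$, then a non-zero multiple of $\xi$ lies in $\Delta(G(X_{F'}))$ for some $F'$. Taking norms, we see that a non-zero multiple lies in $\Delta(G(X))$. So for (i) it is enough to show that the image of $P(X_{\overline F})$ modulo $N$ has countable rank.

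Choose a finitely generated subfield of $F$ over which $X$ and its marking are defined, and let $k_0$ be its algebraic closure in $\overline F$. The group $P(X_{k_0})$ is countable. Every element of $P(X_{\overline F})$ comes from $P(X_{k'})$ for some algebraically closed field $k'\subseteq\overline F$ of finite transcendence degree over $k_0$. By induction it suffices to prove the following claim.

*If $k_0\subseteq k\subset k'\subseteq\overline F$ are algebraically closed and $k'/k$ has transcendence degree one, then every $\xi\in P(X_{k'})$ has a non-zero multiple congruent modulo $N$ to an element of $P(X_k)$.*

We may assume that $\xi\in P(X_{k(S)})$, where $S$ is a smooth projective curve over $k$ with $k(S)\subset k'$. Consider the localization sequence
$$H^{d+1}(X_k\times S,\mathbb Z(2))\to G(X_{k(S)})\xrightarrow{(\partial_y)}\bigoplus_{y\in S(k)}H^d(X_k,\mathbb Z(1)).$$
If $d=1$, then $\partial_y\xi\in k^*$ is the tame symbol of $x^*\xi=0$ at $y$, so it is trivial. If $d=2$, then $\partial_y\xi\in\mathrm{Pic}(X_k)$, and
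$$(\partial_y\xi\cdot D_i)=\pm\,\mathrm{ord}_y\langle\xi,D_i\rangle=0.$$
So $\partial_y\xi$ is numerically trivial, and hence torsion because $b_1=0$. In both cases some multiple $m\xi$ with $m>0$ extends to a class $\Xi$ on $X_k\times S$.

Fix $s\in S(k)$ and put $\xi_0=s^*\Xi$. This element is primitive. Indeed, the invariants of $\Xi$ which define primitivity lie in $H^2(S,\mathbb Z(2))\subseteq K_2(k(S))$ for $d=1$, and in $\mathcal O(S)^*\subseteq k(S)^*$ for $d=2$. They vanish at the generic point, so they vanish. The class
$$\Theta=(1-\mathrm{pr}_S^*x^*)(1-\mathrm{pr}_X^*s^*)\,\Xi$$
is zero on $x\times S$ and on $X_k\times s$, and its restriction to $X_{k(S)}$ is $m\xi-\xi_0$.

The field $k$ is the filtered union of its smooth $\mathbb F_p$-subalgebras. Hence $X_k$, $S$, the two points, $\Theta$ and its two vanishing properties descend to data as in Lemma 2.5. The function field of $\mathcal S$ is a finitely generated subfield of $\overline F$, so it lies in a finite extension $F'$ of $F$. Pulling back along $\mathrm{Spec}(F')\to\mathcal S$, we find that $m\xi-\xi_0\in N$. This proves the claim, and with it (i).

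Under the assumptions of (ii) we have $\Omega^2_F=0$, so there is an exact sequence
$$0\to\Omega^1_F\otimes_F\Omega^1_{X/F}\to\Omega^2_X\to\Omega^2_{X/F}\to0.$$
Its first term has no global sections. Therefore $H^0(X,\nu_1(2))$ embeds in the group of $C$-invariant elements of $H^0(X_{\overline F},\Omega^2)$, which is finite. By (E) all the groups $H^0(X,\nu_n(2))$ are finite. By (A) and (C) the $p$-primary torsion of $G(X)$ is therefore countable.

This torsion maps onto the $p$-primary torsion of $G(X)/\Delta(G(X))$, because $\Delta(G(X))$ is $p$-divisible. The quotient has no torsion prime to $p$, by the maximality of $\Delta(G(X))$. So $\overline P$ has countable torsion and countable rank, and hence it is countable. $\square$

## 3. Cycles attached to Brauer classes

For a field $F$ we have $H^1(F,\nu_n(1))=\mathrm{Br}(F)[p^n]$. In this chapter we show that the product of an unramified Brauer class of a surface with a constant close to $1$ is generically trivial.

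**Theorem 3.1.** *Let $X$ be a smooth projective geometrically connected surface over a local field $K$, and let $\beta\in H^1(X,\nu_n(1))$. There is a finite separable extension $K_\beta$ of $K$ with the following property. For every finite extension $L$ of $K_\beta$ there is a compact open subgroup $U\subset L^*$ such that*
$$\beta\cup\mathrm{dlog}(a)\in H^3(X_L,\mathbb Z/p^n(2))\subseteq H^1(X_L,\nu_n(2))\qquad\text{for all }a\in U.$$

We will write $a$ as a norm from an algebra which splits $\beta$. The next lemma solves the linearised problem. For a divisor $E$ on a curve, let $\mathcal L(E)$ be the space of global sections of $\mathcal O(E)$.

**Lemma 3.2.** *Let $F$ be a separably closed field. Let $\pi:S\to\mathbb P^1_F$ be a finite flat, generically étale morphism from a regular curve, not necessarily connected. Assume that every fibre contains a point at which $\pi$ is étale. Then there are effective divisors $E_1,E_2$ on $S$ with a common push-forward $Y=\pi_*E_1=\pi_*E_2$ such that*
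$$\mathrm{Tr}\,\mathcal L(E_1)+\mathrm{Tr}\,\mathcal L(E_2)=\mathcal L(Y).$$

**Proof.** By our assumption on the fibres, the trace $\pi_*\mathcal O_S\to\mathcal O_{\mathbb P^1}$ is surjective. Let $\mathcal K$ be its kernel and put $W=H^1(\mathbb P^1,\mathcal K)$. Let $u$ be the coordinate on $\mathbb A^1$. Let $\Sigma\subseteq\mathbb A^1(F)$ be the infinite set of points over which $\pi$ is étale. The fibres over $\Sigma$ consist of rational points.

Suppose that $E$ is a sum of points of $S$ lying over distinct points of $\Sigma$, and put $Y=\pi_*E$. A function with exactly one pole in a fibre has a trace with a pole. Hence the sequence
$$0\to\mathcal K\to\pi_*\mathcal O(E)\xrightarrow{\mathrm{Tr}}\mathcal O(Y)\to0$$
is exact. Its coboundary $\delta_E:\mathcal L(Y)\to W$ has kernel $\mathrm{Tr}\,\mathcal L(E)$. For a point $b$ over $y\in\Sigma$ put
$$\phi(b)=\delta_b\big(1/(u-y)\big).$$
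By functoriality $\delta_E(1/(u-y))=\phi(b)$ whenever $b$ occurs in $E$.

Multiplication by $u-y$ identifies the fibre $\mathcal K(y)|_y$ with the space of functions on $\pi^{-1}(y)$ with sum zero. This space is spanned by the differences $1_b-1_{b'}$ of characteristic functions. The coboundary $\mathcal K(y)|_y\to W$ takes $1_b-1_{b'}$ to $\phi(b)-\phi(b')$, as one sees by subtracting local lifts of $1/(u-y)$.

Let $\Sigma'\subseteq\Sigma$ be any infinite subset. We have $H^1(\mathbb P^1,\mathcal K(Y))=0$ for every reduced divisor $Y\subset\Sigma'$ of large degree. So the differences $\phi(b)-\phi(b')$ with $\pi(b)=\pi(b')\in\Sigma'$ span $W$. Allowing $b=b'$, we deduce that the pairs $(\phi(b),\phi(b'))$ with $\pi(b)=\pi(b')\in\Sigma'$ span $W\oplus W$.

Since we may discard finitely many points of $\Sigma$ at each step, we can choose successively distinct points $y_1,\dots,y_r\in\Sigma$, and points $b_i,b_i'$ over $y_i$, such that the pairs $(\phi(b_i),\phi(b_i'))$ span $W\oplus W$. Put $E_1=\sum b_i$ and $E_2=\sum b'_i$. Then
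$$(\delta_{E_1},\delta_{E_2}):\mathcal L(Y)\to W\oplus W$$
is surjective. Given $g\in\mathcal L(Y)$, choose $g_1$ with $\delta_{E_1}(g_1)=0$ and $\delta_{E_2}(g_1)=\delta_{E_2}(g)$. Then $g=g_1+(g-g_1)$ is a decomposition of the required kind. $\square$

**Proof of Theorem 3.1.** Let $F$ be the separable closure of $K$. Blowing up the base points of a general pencil on $X_F$, we get a smooth surface $\widetilde X$ with a flat projective morphism to $\mathbb P^1_F$.

Artin's theorem says that a regular scheme which is flat and projective of relative dimension one over an excellent strictly henselian discrete valuation ring has trivial Brauer group ([13], §3; see also [6], §1). Hence the Brauer class of $\beta$ vanishes on $\widetilde X\times_{\mathbb P^1}V$ for some affine étale cover $V\to\mathbb P^1_F$. Let $\pi:S\to\mathbb P^1_F$ be the regular compactification of $V$. It satisfies the assumptions of Lemma 3.2, which provides divisors $E_1$, $E_2$ and $Y$. Let $K_\beta$ be a finite separable extension of $K$ over which all these data, and the vanishing of the Brauer class, are defined.

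The norm along $\pi$ is a polynomial map $\mathcal L(E_j)\to\mathcal L(Y)$, and its derivative at the constant function $1$ is the trace. Consider the polynomial map
$$\Psi:\mathcal L(E_1)\times\mathcal L(E_2)\times\mathbb A^1\to\mathcal L(Y),\qquad\Psi(h_1,h_2,a)=\mathrm N(h_1)-a\,\mathrm N(h_2).$$
It vanishes at $(1,1,1)$. By Lemma 3.2 its derivative in the variables $(h_1,h_2)$ is surjective there.

Let $L$ be a finite extension of $K_\beta$. We apply the implicit function theorem over the complete field $L$. For every $a$ in a small compact open subgroup $U\subset L^*$, it gives a solution of $\Psi(h_1,h_2,a)=0$ over $L$ with $h_1$ and $h_2$ close to $1$. In particular $h_1$ and $h_2$ are non-zero on every component of $S_L$, and $a=\mathrm N(h)$ for $h=h_1/h_2$.

Let $A$ be the finite étale $L(X)$-algebra obtained from $\pi$ by base change. The class $\beta$ vanishes over $A$. By the projection formula, at the generic point of $X_L$ we have
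$$\beta\cup\mathrm{dlog}(a)=\mathrm{cor}_{A/L(X)}\big(\beta_A\cup\mathrm{dlog}(h)\big)=0.$$
The theorem now follows from (C). $\square$

## 4. The $p$-torsion of the Chow group

**Definition 4.1.** Let $X$ be a smooth projective geometrically connected surface over a local field $K$, and put $\overline X=X_{\overline K}$. Let $\rho(X)$ be the Picard number of $\overline X$. Let $\mu(X)$ be the multiplicity of the slope $1$ in $H^2_{\mathrm{cris}}(\overline X)\otimes\mathbb Q$. Put
$$T(X)=\varprojlim_nH^1(\overline X,\nu_n(1)).$$
By [16], II.5, the space $T(X)\otimes\mathbb Q$ is the part of $H^2_{\mathrm{cris}}(\overline X)\otimes\mathbb Q$ on which Frobenius acts by $p$, so it has dimension $\mu(X)$ over $\mathbb Q_p$. Moreover the quotient of $T(X)$ by $NS(\overline X)\otimes\mathbb Z_p$ is the Tate module of $\mathrm{Br}(\overline X)$. Hence $\mu(X)\geq\rho(X)$, with strict inequality exactly when $\mathrm{Br}(\overline X)$ contains $\mathbb Q_p/\mathbb Z_p$.

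**Theorem 4.2.** *Assume that $H^0(X,\Omega^1_{X/K})=0$ and $\mu(X)>\rho(X)$. Then there is an integer $m$ such that for every finite extension $K'$ of $K^{1/p^m}$ the group $CH_0(X_{K'})[p]$ has cardinality $\mathfrak c$. The same is true over the separable closure of $K'$.*

We keep these assumptions until the end of the proof. The first of them implies that the Albanese variety is trivial, so $b_1(X)=0$.

**Lemma 4.3.** *There is an element $(\beta_n)\in T(X)$ whose restriction to every smooth curve in $\overline X$ is zero, and such that $\beta_1$ has non-zero image in $H^1(\overline X,Z^1)$.*

**Proof.** Restriction to a smooth connected curve $D$ maps $T(X)$ to $\varprojlim H^1(D,\nu_n(1))=\mathbb Z_p$, and it is given by the cup product with the class of $D$. Since $\mu(X)>\rho(X)$, the common kernel $T^0$ of these maps is non-zero. The quotient $T(X)/T^0$ is torsion-free, and $\bigcap_n p^nT(X)=0$. So there is an element $(\beta_n)\in T^0$ which does not lie in $pT(X)$.

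We have $H^0(\overline X,\nu_1(1))\subseteq H^0(\overline X,\Omega^1)=0$. By the second sequence in (E), the kernel of $T(X)\to H^1(\overline X,\nu_1(1))$ is therefore $pT(X)$, so $\beta_1\neq0$. By the first sequence, $H^1(\overline X,\nu_1(1))$ embeds in $H^1(\overline X,Z^1)$. $\square$

**Definition 4.4.** Let $F$ be a field with $K\subseteq F^p$ and $[F:F^p]=p$. Choose $t\in F\setminus F^p$ and write $a'=da/dt$. Put $X_0=X_{F^p}$ and $\Omega_0^r=\Omega^r_{X_0/F^p}$. The schemes $X_F$ and $X_0$ have the same étale site, and
$$\Omega^2_{X_F}=(\Omega_0^2\otimes_{F^p}F)\oplus(\Omega_0^1\otimes_{F^p}\Omega^1_F),\qquad\Omega^3_{X_F}=\Omega_0^2\otimes_{F^p}\Omega^1_F.\tag{4.4.1}$$

Define an $F^p$-linear map $\lambda:\Omega_F^1\to F^p$ by
$$\lambda\Big(\sum_{i=0}^{p-1}c_i^pt^i\,\frac{dt}t\Big)=c_0^p.$$
It kills exact forms. The Cartier operator takes the form above to $c_0\,dt/t$ and fixes logarithmic forms, so
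$$\lambda(\mathrm{dlog}(a))=(ta'/a)^p.$$

Let $\omega=\omega'+\omega''$ be a closed two-form, decomposed as in (4.4.1). Then $(1\otimes d)\omega'+(d\otimes1)\omega''=0$. Applying $1\otimes\lambda$, we see that $(1\otimes\lambda)\omega''$ is a closed section of $\Omega_0^1$. We get a map of sheaves $Z^2_{X_F}\to Z^1_{X_0/F^p}$.

Put $V=H^1(X,Z^1_{X/K})$. The formation of this $K$-vector space commutes with field extensions. So our map of sheaves induces a homomorphism
$$\Lambda:H^1(X_F,\nu_1(2))\to V\otimes_KF^p.$$
If $\gamma\in H^1(X_0,\nu_1(1))$ has image $\overline\gamma$ in $V\otimes_KF^p$, then by construction
$$\Lambda(\gamma\cup\mathrm{dlog}(a))=(ta'/a)^p\,\overline\gamma\qquad(a\in F^*).\tag{4.4.2}$$

**Lemma 4.5.** *Let $L/K'$ be a finite separable extension of local fields, let $t$ be a uniformizer of $K'$, and let $b\in L^*$. The image of every compact open subgroup $U\subset L^*$ under the homomorphism*
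$$\tau:L^*\to K',\qquad\tau(a)=\mathrm{Tr}_{L/K'}(b\,t\,a'/a)$$
*has cardinality $\mathfrak c$.*

**Proof.** The map $\tau$ is continuous, so $\tau(U)$ is a compact metrizable group. It is therefore finite or of cardinality $\mathfrak c$. Suppose that it is finite, so that $\tau$ vanishes near $1$.

Let $c\in L$, and put $a=1+t\epsilon^pc^p$ for a small non-zero $\epsilon\in K'$. Then
$$0=\tau(a)=t\epsilon^p\,\mathrm{Tr}_{L/K'}(bc^p/a).$$
Dividing by $t\epsilon^p$ and letting $\epsilon\to0$, we get $\mathrm{Tr}_{L/K'}(bc^p)=0$. As $L/K'$ is separable, $L^p$ spans $L$ over $K'$ and the trace form is non-degenerate. Hence $b=0$, a contradiction. $\square$

**Proof of Theorem 4.2.** We begin by choosing the fields. Take smooth curves $D_1,\dots,D_\rho\subset\overline X$ whose classes form a basis of $NS(\overline X)\otimes\mathbb Q$. Their intersection matrix $Q$ is non-degenerate. Write $\det Q=p^{n-1}e$, with $n\geq1$ and $e$ prime to $p$. Let $\beta=\beta_n$ be the class given by Lemma 4.3.

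Choose a finite normal extension $L_0$ of $K$ with the following properties:

- $X$ has a point over $L_0$, and the curves $D_i$ and the class $\beta$ are defined over $L_0$;
- over $L_0$, the class $\beta$ vanishes on all conjugates of the curves $D_i$;
- the conclusion of Theorem 3.1 holds for $\beta$ over every finite extension of $L_0$.

The field $L_0^{1/p}$ is normal over $K$, so it is Galois over $K^{1/p^m}$ for some $m$. Let $K'$ be a finite extension of $K^{1/p^m}$, and put $L=K'L_0^{1/p}$. Then $L/K'$ is Galois, with group $\Gamma$ say, and $L_0\subseteq L^p$. Let $F$ be the separable closure of $L$, and let $t$ be a uniformizer of $K'$. The pair $(F,t)$ is as in Definition 4.4, and $X_F$ is a marked variety satisfying the assumptions of Theorem 2.3(ii).

Next we construct the cycles. Let $U\subset L^*$ be the subgroup given by Theorem 3.1. For $a\in U$ put
$$\alpha(a)=\sum_{\sigma\in\Gamma}\sigma\big(\beta\cup\mathrm{dlog}(a)\big)\in H^3(X_F,\mathbb Z/p^n(2)),\qquad z(a)=\partial\alpha(a)\in CH_0(X_F)[p^n].$$
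The map $z$ is a homomorphism. The class $z(a)$ is the pull-back of $\mathrm N_{L/K'}\,\partial(\beta\cup\mathrm{dlog}(a))\in CH_0(X_{K'})[p^n]$.

It is enough to prove that $z(U)$ has cardinality $\mathfrak c$. Indeed, the Chow groups of $X_{K'}$ and $X_F$ have cardinality at most $\mathfrak c$, and for any abelian group $M$ the group $M[p^n]$ has a finite filtration whose quotients embed in $M[p]$.

Suppose that $z(a)=0$. By (A), $\alpha(a)$ is the reduction of some $\xi\in G(X_F)$. The restriction of $\alpha(a)$ to $D_i$ is zero by our choice of $L_0$. By (A) and (C) applied to $D_i$, the element $\xi|_{D_i}$ is divisible by $p^n$. Hence $\langle\xi,D_i\rangle=c_i^{p^n}$ for some $c_i\in F^*$. Let $(q_{ji})$ be the adjugate matrix of $Q$. Since $p\det Q=p^ne$, the element
$$e\,\xi-p\sum_{i,j}q_{ji}\,[D_j]\cdot c_i$$
is primitive. Its reduction modulo $p$ is $e\,\alpha_1(a)$, where
$$\alpha_1(a)=\sum_{\sigma\in\Gamma}\sigma\big(\beta_1\cup\mathrm{dlog}(a)\big)\in H^1(X_F,\nu_1(2)).$$
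Reduction modulo $p$ kills $\Delta(G(X_F))$. So by Theorem 2.3(ii) the image of $P(X_F)$ in $H^1(X_F,\nu_1(2))$ is countable. Since $e$ is prime to $p$, we conclude that $\alpha_1(\ker z)$ is countable.

Finally we apply $\Lambda$. By Lemma 4.3 the image $\overline\beta_1\in V\otimes_KL_0$ is non-zero. Choose a $K$-linear form $\psi$ on $V$ with $\psi(\overline\beta_1)\neq0$, and write $\psi(\overline\beta_1)=b^p$ with $b\in L^*$. The group $\Gamma$ fixes $K$ and $t$, so (4.4.2) gives
$$\psi\Lambda(\alpha_1(a))=\sum_{\sigma\in\Gamma}\sigma(b\,t\,a'/a)^p=\tau(a)^p.$$
Therefore $\tau(\ker z)$ is countable. On the other hand $\tau(U)$ has cardinality $\mathfrak c$ by Lemma 4.5. The group $z(U)\cong U/\ker z$ maps onto $\tau(U)/\tau(\ker z)$, so it has cardinality $\mathfrak c$. $\square$

**Examples 4.6.** Raising to the power $p^m$ identifies $K^{1/p^m}$ with $K$, and it identifies $X_{K^{1/p^m}}$ with the Frobenius twist $X^{(p^m)}$. So the theorem produces surfaces over $K$ itself.

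(i) The generic surface of degree at least four in $\mathbb P^3$ has $\rho=1$ by [9]. It is ordinary by [17], so $\mu=h^{1,1}>1$. Since $K$ has infinite transcendence degree, such a surface can be defined over $K$. Hence over every local field of characteristic $p$ there are smooth surfaces in $\mathbb P^3$ of every degree at least four for which $CH_0[p]$ has cardinality $\mathfrak c$.

(ii) A K3 surface of finite height $h$ has $\mu=22-2h$, so the theorem applies whenever $\rho<22-2h$.

(iii) If $X$ is defined over a finite subfield of $K$, then $X^{(p^m)}\cong X$ for arbitrarily large $m$, so no extension is needed. For $p\equiv1\pmod5$ the Fermat quintic has $\mu=45$ and $\rho=37$ (see [22], [23]). So its Chow group of zero-cycles over $\mathbb F_p((t))$ has $\mathfrak c$ elements of order $p$.

(iv) For odd $p$, the conclusion of the theorem holds for every abelian surface $A$ with $\mu(A)>\rho(A)$. Indeed, the Kummer surface of $A$ has the same value of $\mu-\rho$. It receives a morphism of degree two from a blow-up of $A$, and pull-back along this morphism is injective on $p$-torsion.

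**Remark 4.7.** We do not know whether one can always take $m=0$ in Theorem 4.2. We make no claim about the torsion of order prime to $p$.

## 5. Ordinary surfaces

Following [5], §7, we call $X$ *ordinary* if the maps
$$H^i(\overline X,\nu_1(r))\otimes_{\mathbb F_p}\overline K\to H^i(\overline X,\Omega^r)$$
are all bijective. If moreover the crystalline cohomology of $\overline X$ is torsion-free, then its Newton and Hodge polygons agree (loc. cit.), so $\mu(X)=h^{1,1}$.

**Theorem 5.1.** *Let $X$ be an ordinary surface over a local field $K$, with $H^0(X,\Omega^1_{X/K})=0$ and $\rho(X)=h^{1,1}$. Then $CH_0(X_L)[p]$ is countable for every sufficiently large finite extension $L$ of $K$.*

**Proof.** The injection $\mathrm{Pic}(\overline X)/p\to H^1(\overline X,\nu_1(1))$ is bijective, by a comparison of dimensions. So there are line bundles $M_1,\dots,M_\rho$ whose Chern classes form a basis of $H^1(\overline X,\Omega^1)$. Let $\omega_1,\dots,\omega_g$ be a basis of $H^0(\overline X,\nu_1(2))$. Take $L$ so large that $L^p$ contains $K$ and a field of definition of all the $M_i$ and $\omega_j$. By (4.4.1),
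$$H^0(X_L,\Omega^2)=\bigoplus_jL\,\omega_j,\qquad H^0(X_L,\Omega^3)=\bigoplus_j\omega_j\wedge\Omega^1_L.$$

For $c\in L$ we have $(1-C)(c^p\omega_j)=(c^p-c)\omega_j$. The subgroup $\{c^p-c\}$ is open in $L$, so it has countable index. By (E), the kernel $H$ of $H^1(X_L,\nu_1(2))\to H^1(X_L,Z^2)$ is therefore countable.

For $\eta\in\Omega^1_L$ we have $C(\omega_j\wedge\eta)=\omega_j\wedge C\eta$. So a global three-form $\sum\omega_j\wedge\eta_j$ is a section of $B^3=\ker C$ only if every $\eta_j$ is exact. Hence $d:H^0(X_L,\Omega^2)\to H^0(X_L,B^3)$ is surjective, and $H^1(X_L,Z^2)$ embeds in $H^1(X_L,\Omega^2)$.

The classes in $H^1(X_L,\nu_1(2))$ which vanish over $\overline K$ form a subgroup of finite index. Let $\alpha$ be one of them. By (4.4.1) its image in $H^1(X_L,\Omega^2)$ is $\sum c_1(M_i)\cup\eta_i$ for uniquely determined $\eta_i\in\Omega^1_L$. The forms $\eta_i$ are closed, so the same expression defines a class in $H^1(X_L,Z^2)$. By the injectivity just proved, this class is the image of $\alpha$.

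Applying $1-C$, we get $\sum c_1(M_i)\cup(\eta_i-C\eta_i)=0$. So $\eta_i=C\eta_i$, that is, $\eta_i=\mathrm{dlog}(a_i)$ with $a_i\in L^*$. Thus $\alpha$ differs from the reduction of $\sum[M_i]\cdot a_i\in H^3(X_L,\mathbb Z(2))$ by an element of $H$.

We have shown that the image of $H^3(X_L,\mathbb Z(2))$ has countable index in $H^1(X_L,\nu_1(2))$. The theorem follows from (A) and (C). $\square$

Together with Theorem 4.2 this gives the following.

**Corollary 5.2.** *Let $X$ be an ordinary surface over a local field, with no global one-forms and with torsion-free crystalline cohomology. For all sufficiently large finite extensions $L$, the group $CH_0(X_L)[p]$ is uncountable if and only if $\rho(X)<h^{1,1}$. For an ordinary K3 surface this means $\rho(X)<20$.* $\square$

## 6. The group $SK_1$ of Tate curves

**Notation 6.1.** Let $E=\mathbb G_m/q^{\mathbb Z}$ be a Tate curve over a local field $K$, marked by its origin $O$. The groups $G(E)=H^2(E,\mathbb Z(2))$ and $SK_1(E)=H^3(E,\mathbb Z(2))$ are the kernel and the cokernel of the tame symbol
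$$K_2(K(E))\to\bigoplus_{y\in E}K(y)^*.$$

For a finite extension $L$ of $K$, let $\mathcal M_L$ be the field of meromorphic functions over $L$ on the circle $|z|=1$. Pál's rigid analytic regulator around the disc $|z|<1$ is a homomorphism
$$r:K_2(\mathcal M_L)\to L^*,$$
compatible with extensions of $L$, such that $r\{c,z\}=c$ and $r\{c,c'\}=1$ for $c,c'\in L^*$ ([20], Lemma 2.6, Theorem 3.2 and Proposition 4.2). Its kernel and image in positive characteristic are studied in [21]. We regard $L(E)$ as a subfield of $\mathcal M_L$ through the Tate uniformization.

**Theorem 6.2.** *The group $SK_1(E)$ contains a direct sum of $\mathfrak c$ copies of $\mathbb Q_p/\mathbb Z_p$.*

**Proof.** We first show that $R=r(G(E))\subseteq K^*$ is countable. We have $G(E)=K_2(K)\oplus P(E)$, and $r$ kills the first summand. Every $p$-divisible subgroup of $K^*$ is finite. So $R$ has countable rank by Theorem 2.3(i). Its torsion is finite, so it is countable.

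Put $L_n=K^{1/p^n}$, and let $P_n\in E(L_n)$ be the image of $q^{1/p^n}$. For $a\in K^*$ define
$$\Phi_n(a)=\mathrm N_{L_n/K}\big([P_n-O]\cdot a^{1/p^n}\big)\in SK_1(E).$$
The norm from $L_{n+1}$ to $L_n$ is the $p$-th power map. So the projection formula gives $p\,\Phi_{n+1}=\Phi_n$. Moreover $\Phi_0=0$. Hence the maps $\Phi_n$ define a homomorphism
$$\Phi:K^*\otimes\mathbb Q_p/\mathbb Z_p\to SK_1(E).$$

The source of $\Phi$ is a divisible $p$-primary group of cardinality $\mathfrak c$, and its $p$-torsion is $K^*/K^{*p}$. It suffices to show that $\ker\Phi_1\subseteq R\,K^{*p}$. For then $\ker\Phi$ has countable $p$-torsion, so it is countable, and the image of $\Phi$ is a divisible $p$-primary group of cardinality $\mathfrak c$.

Put
$$\theta(z)=(1-z)\prod_{n\geq1}(1-q^nz)(1-q^n/z),\qquad w(z)=\theta(z/q^{1/p})/\theta(z).$$
Then $w(qz)=q^{1/p}w(z)$. So $f=z^{-1}w^p$ lies in $L_1(E)$, and its divisor is $p(P_1-O)$. For $a\in K^*$ let
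$$\gamma=\mathrm N_{L_1(E)/K(E)}\{a^{1/p},f\}\in K_2(K(E)).$$
The tame symbol of $\gamma$ is $p$ times a cycle which represents $\pm\Phi_1(a)$. So if $\Phi_1(a)=0$, there is a $\gamma'\in K_2(K(E))$ with $\gamma-p\gamma'\in G(E)$. It follows that $r(\gamma)\in R\,K^{*p}$.

The extension $L_1(E)/K(E)$ is purely inseparable of degree $p$. So over $L_1(E)$ the element $\gamma$ becomes $p\{a^{1/p},f\}$, and
$$r(\gamma)=a^{-1}\cdot r\{a^{1/p},w\}^{p^2}.$$
The second factor lies in $L_1^{*p^2}=K^{*p}$. Therefore $a\in R\,K^{*p}$, as required. $\square$
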